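\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Ex}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\op}{\mathrm{op}}

\title{Group gradings and graded identities on the Jordan algebra of upper block-triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any group and $K$ any field. We consider the Jordan algebra of upper block-triangular matrices of order $n\ge3$ over $K$, regarded as a quadratic Jordan algebra in characteristic 2. We prove that its $G$-gradings have commutative support, and we classify them in terms of graded division algebras and hermitian forms. We then prove that two gradings satisfy the same graded identities if and only if they are isomorphic over $K$, when $K$ is finite, or over the algebraic closure of $K$, when $K$ is infinite. We also find all block sizes for which the field extension is never needed.
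\end{abstract}

\section*{Introduction}
Gradings have been a basic tool of PI theory since the work of Kemer \cite{Kemer}. For a given algebra one would like to list its gradings, and to know whether the graded identities tell them apart. Both questions are well understood for simple algebras over algebraically closed fields. The monograph \cite{EK} treats the first. As for the second, finite dimensional graded-simple algebras over such fields are determined by their graded identities \cite{AH,BY,BD}, a fact whose origin is a theorem of Razmyslov \cite{Raz}. Over finite fields the same was recently proved for associative matrix algebras, provided the group is abelian and its finite subgroups are cyclic \cite{DMGK}.

Recall that a $G$-grading on an algebra $A$ is a decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subseteq A_{gh}$. Its support $\Supp A$ consists of the $g$ with $A_g\ne0$. We write $T_G(A)$ for the set of graded identities of $A$.

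Among non-simple algebras, much attention has gone to the upper block-triangular matrices $U=UT(n_1,\dots,n_s)$. The gradings on the associative algebra $U$ were described in \cite{VZ,Y,DGK}. Their relation to graded identities was studied in \cite{DS,RD}, for abelian groups and algebraically closed fields of characteristic 0. For the Jordan algebra $U^{(+)}$, Koshlukov and Yasumura \cite{KY} treated the case $\mathrm{UJ}_n$, where all $n_i=1$, in characteristic different from 2. They showed that each grading is elementary or of mirror type (MT), and is determined by its graded identities. Kochetov and Yasumura \cite{KoY} classified the gradings on $U^{(+)}$ for all block sizes, assuming $G$ abelian and $K$ algebraically closed of characteristic 0. Infinite dimensional triangular algebras are considered in \cite{KSY}.

Here we remove the assumptions of \cite{KoY} on the group and on the field, and we settle the question of graded identities for all block sizes. We denote by $\overline K$ the algebraic closure of $K$.

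\begin{Main}
Let $K$ be any field, $G$ any group, and $n=n_1+\dots+n_s\ge3$.
\begin{enumerate}
\item Every $G$-grading on $U^{(+)}$ has commutative support. It is either associative or MT, and the latter does not occur in characteristic $2$. Theorem~\ref{classification} gives the isomorphism classes.
\item Let $A$ and $A'$ be $G$-gradings on two such algebras, with possibly different block sizes. If $K$ is finite, then $T_G(A)=T_G(A')$ if and only if $A\simeq A'$. If $K$ is infinite, then $T_G(A)=T_G(A')$ if and only if $A\otimes\overline K\simeq A'\otimes\overline K$.
\item The graded identities determine the gradings on $U^{(+)}$ for all fields and all groups if and only if $\gcd(n_1,\dots,n_s)=1$ and $(n_1,\dots,n_s)$ is not a palindrome of odd length with middle term greater than $1$.
\end{enumerate}
\end{Main}

The classification uses graded division algebras and hermitian forms over them as parameters. These are invariants of the grading which depend on the arithmetic of $K$, and we do not enumerate them. For $n=2$ we prove parts 1 and 2 for abelian groups only. Part 1 fails for $n=2$ and general groups, see the Example in Section~2.

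The idea of extending a grading to the full matrix algebra by means of group schemes is taken from \cite{KoY}. Our treatment of identities combines alternating sets of variables, in the manner of Kemer, with Razmyslov's use of alternation to produce determinants. We apply the latter to multiplication operators and to the projections onto homogeneous components, which lets us recover the graded algebra modulo the square of its radical.

\section{Notations}
Throughout, $U=UT(n_1,\dots,n_s)\subseteq M_n=M_n(K)$ with $s\ge1$ and $n\ge2$. We write $e_{pq}$ for the matrix units and $\varepsilon_i$ for the unit of the $i$-th diagonal block. We put
\[
U_{ij}=\varepsilon_iU\varepsilon_j,\qquad U^{(k)}=\bigoplus_iU_{i,i+k},\qquad S=U^{(0)},\qquad N=U^{(1)}.
\]
The radical $J$ of $U$ has powers $J^k=\bigoplus_{l\ge k}U^{(l)}$, and $J^s=0$. Define
\[
L_ax=a\circ x=ax+xa,\qquad Q_ax=axa,\qquad L_{a,b}x=\{a,b,x\}=abx+xba.
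\]
Then $L_a=L_{a,1}$, and
\begin{equation}\label{formulas}
L_{a,b}+L_{b,a}=L_{a\circ b},\qquad L_{a,b}-L_{b,a}=[L_a,L_b],\qquad 2Q_a=L_a^2-L_{a^2}.
\end{equation}

A $G$-grading $A$ on $U^{(+)}$ is a grading for the product $\circ$. In characteristic 2 the Jordan structure is given by $1$ and $Q$, so there we also require
\begin{equation}\label{quadratic}
1\in A_1,\qquad Q_aA_h\subseteq A_{ghg}\ \ (a\in A_g),\qquad \{A_g,A_h,A_k\}\subseteq A_{ghk}.
\end{equation}
In other characteristics $1\in A_1$ always holds, and \eqref{formulas} gives the rest of \eqref{quadratic} when $G$ is abelian. A Jordan isomorphism is a linear bijection preserving $1$ and $Q$. Graded identities are elements of the free special Jordan algebra, in variables $x_i^{(g)}$, that vanish under every \emph{evaluation}, that is, every substitution $x_i^{(g)}\mapsto a_i^{(g)}\in A_g$.

An operator $m$ on a graded space $X$ has degree $g$ if $mX_k\subseteq X_{gk}$ for all $k$. We use three facts on finite dimensional graded associative algebras and modules. For the first two see \cite[Section 2.1]{EK}, and for the third see \cite[Section 3.2]{EKR}. In the last two, $G$ is abelian.
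\begin{itemize}
\item[(F1)] If $V$ is a graded-simple $R$-module, then $D=\End_R(V)$ is a graded division algebra, $V$ has a homogeneous $D$-basis, and $R$ acts as the whole graded-simple algebra $\End_D(V)$. Every graded-simple algebra has this form.
\item[(F2)] Every graded isomorphism $\End_D(V)\to\End_{D'}(V')$ is induced by a bijection $V\to V'$ which is homogeneous of some degree and semilinear with respect to a graded isomorphism $D\to D'$.
\item[(F3)] Every degree-preserving involution of $\End_D(V)$ is the adjunction for a nondegenerate homogeneous form $B\colon V\times V\to D$, hermitian or skew-hermitian for a degree-preserving involution of $D$. The form is unique up to left multiplication by a nonzero homogeneous $\delta\in D$, which composes the involution of $D$ with conjugation by $\delta$.
\end{itemize}

\begin{Lemma}\label{maschke}
A finite dimensional graded module which is semisimple as an ungraded module is a direct sum of graded-simple submodules.
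\end{Lemma}
\begin{proof}
This is standard. Let $p$ be a module projection onto a graded submodule. Sending each $x$ of degree $k$ to the component of degree $k$ of $p(x)$ gives another such projection, and its kernel is graded.
\end{proof}

\begin{Lemma}\label{blocks}
The $U_{ij}$, $i\le j$, are absolutely simple modules over the unital algebra generated by the $L_{a,b}$, $a,b\in S$. They are pairwise non-isomorphic, except that in characteristic $2$ all $L_{a,b}$ vanish on the blocks $U_{ii}$ with $n_i=1$.
\end{Lemma}
\begin{proof}
For $i<j$, the operators $L_a$ with $a\in U_{ii}$ or $a\in U_{jj}$ give all left and right multiplications on $U_{ij}$. For $p\ne q$ in one block, $L_{e_{pq},e_{qq}}$ and $L_{e_{qq},e_{pq}}$ are the left and right multiplications by $e_{pq}$. This proves absolute simplicity. These operators and the $L_{\varepsilon_k}$ distinguish the modules, with the stated exception.
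\end{proof}

\section{The support of a grading}
In this section $G$ is any group and $A$ is a $G$-grading on $U^{(+)}$.

\begin{Ex}
Let $\operatorname{char}K\ne2$, and let $t,g\in G$ with $t^2=1$ and $tg\ne gt$. Since $(e_{11}-e_{22})\circ e_{12}=0$, the rules $\deg1=1$, $\deg(e_{11}-e_{22})=t$, $\deg e_{12}=g$ define a grading on $\mathrm{UJ}_2$ with non-commutative support. Thus the commutativity statement in \cite{KY} requires $n\ge3$.
\end{Ex}

Call an operator $m$ on a graded space $X$ \emph{balanced} of degree $g$ if $mX_k\subseteq X_{gk}\cap X_{kg}$ for all $k$. For instance, $L_a$ is balanced for homogeneous $a$, and a product of commuting balanced operators is balanced. The next proof adapts the usual argument for Lie algebras \cite[Proposition 1.12]{EK}.

\begin{Lemma}\label{balanced}
Let $\mathfrak L\subseteq\End(X)$ be a Lie algebra spanned by balanced operators. Then every graded-simple $\mathfrak L$-submodule $W\subseteq X$ has commutative support.
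\end{Lemma}
\begin{proof}
The subspace $\mathfrak L$ is graded, and all its homogeneous elements are balanced. We claim that if $m_i\in\mathfrak L_{g_i}$ and $m_1\cdots m_r\ne0$, then the $g_i$ commute pairwise.

Let $r=2$ and suppose $g_1g_2\ne g_2g_1$. Then $m_1m_2$ is a homogeneous component of $[m_1,m_2]$, so it is balanced of degree $g_1g_2$. It therefore maps $X_k$ into $X_{kg_1g_2}\cap X_{kg_2g_1}=0$ for every $k$, a contradiction. For $r>2$, induction covers every pair except $g_1,g_r$. One of $m_1m_3\cdots m_r$ and $[m_1,m_2]m_3\cdots m_r$ is nonzero. Hence $g_r$ commutes with $g_1$ or with $g_1g_2$, and the claim follows.

Now let $0\ne w\in W_k$. Every element of $\Supp W$ has the form $g_1\cdots g_rk$ with $m_1\cdots m_rw\ne0$. Since $m_i$ is balanced, $g_i$ commutes with $g_{i+1}\cdots g_rk$. By the claim it commutes with $k$.
\end{proof}

\begin{Lemma}\label{radical}
All powers of $J$ are graded subspaces of $A$.
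\end{Lemma}
\begin{proof}
Let $R$ be the unital algebra generated by all $L_{a,b}$, $a,b\in U$. It is a graded subalgebra of $\End(A)$, by \eqref{quadratic} in characteristic 2, and because it is generated by the $L_a$ otherwise. By Lemma~\ref{blocks}, the $R$-modules $J^k/J^{k+1}$ are semisimple, with the $U_{ij}$ as simple summands.

Let $W$ be a factor of a graded composition series of $A$. By (F1), $R$ acts on $W$ as a graded-simple algebra $\overline R\simeq M_r(D)$, where $D=\End_R(W)$. We show that $\overline R$ is semisimple. This is clear if all $L_{a,b}$ vanish on $W$. Otherwise the graded ideal they generate is $\overline R$, so no composition factor of $W$ is killed by all of them. The composition factors of $W$ are then pairwise non-isomorphic. An element $0\ne\delta\in D$ with $\delta^2=0$ would give a repeated factor, since $W/\ker\delta\simeq\operatorname{im}\delta\subseteq\ker\delta$. Thus $D$ and $\overline R$ are semisimple.

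It follows that the radical $I$ of $R$ is the common annihilator of all these factors $W$, and so $I$ is graded. We have $IJ^k\subseteq J^{k+1}$. Also $L_a\in I$ for $a\in J$, and $J\circ J^k=J^{k+1}$ for $k\ge0$, where $J^0=U$. Hence $J^k=I^kA$ is graded.
\end{proof}

\begin{Lemma}\label{nonsimple}
If $s\ge2$ and $n\ge3$, then $\Supp A$ is commutative.
\end{Lemma}
\begin{proof}
By Lemma~\ref{radical} we may replace $A$ by $\bigoplus_kJ^k/J^{k+1}$, which has the same support. Thus we assume all $U^{(k)}$ graded. Let $H$ be the subgroup generated by $\Supp S$. The centre $Z=\sum_iK\varepsilon_i$ of $S$ is graded, because it consists of the $z\in S$ for which
\[
(z\circ a)\circ b-z\circ(a\circ b)=[[b,z],a]
\]
vanishes for all $a,b\in S$.

\emph{Step 1.} Let $\mathfrak L\subseteq\End(J)$ be spanned by the products $L_{z_1}\cdots L_{z_r}L_a$, with $r\ge0$ and with $z_i\in Z$, $a\in S$ homogeneous. These products are balanced. For $i<j$ the operator $L_{\varepsilon_i}L_{\varepsilon_j}$ projects $J$ onto $U_{ij}$. So $\mathfrak L$ consists of the operators acting on each $U_{ij}$ as $x\mapsto a_{ij}x+xb_{ij}$, with arbitrary $a_{ij}\in U_{ii}$, $b_{ij}\in U_{jj}$. In particular $\mathfrak L$ is a Lie algebra, and the $U_{ij}$ are non-isomorphic simple $\mathfrak L$-modules.

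By Lemma~\ref{maschke}, $J$ is a direct sum of graded-simple $\mathfrak L$-modules. Let $W_{ij}$ be the summand containing $U_{ij}$, and let $\Sigma_{ij}=\Supp W_{ij}$. Then:
\begin{itemize}
\item[(a)] $\Sigma_{ij}$ is commutative, by Lemma~\ref{balanced}, and lies in one right coset of $H$.
\item[(b)] If $a\in S$ is homogeneous and $a\circ U_{ij}\ne0$, then $\deg a\in\langle\Sigma_{ij}\rangle$.
\item[(c)] For $i<j<k$ there are commuting $p\in\Sigma_{ij}$, $q\in\Sigma_{jk}$ with $pq\in\Sigma_{ik}$. Indeed, $W_{ij}\circ W_{jk}$ has nonzero projection on $W_{ik}$.
\end{itemize}

\emph{Step 2.} Call $a\in S$ \emph{ordinary} if it is not of the form $\lambda\sum_i\pm\varepsilon_i$, $\lambda\in K$. Let $\Gamma(a)$ be the graph on $\{1,\dots,s\}$ joining $i<j$ when $a\circ U_{ij}\ne0$. Two vertices are not joined exactly when the corresponding blocks of $a$ are opposite scalars. So for ordinary $a$ the complement of $\Gamma(a)$ is disconnected. Consequently $\Gamma(a)$ is connected, and the graphs of any two ordinary elements share an edge. By (a) and (b), the degrees of ordinary homogeneous elements commute.

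We claim that these degrees generate $H$. Let $a\ne0$ be homogeneous and not ordinary. In characteristic 2 it is a scalar, of degree 1. In other characteristics it suffices to find a homogeneous $b\in S$ such that $b$ and $a\circ b=2ab$ are ordinary. If $S\ne Z$, take any homogeneous $b\notin Z$. If $S=Z$, then $s=n\ge3$, and we take $b\ne0$ in the graded subspace
\[
\{b\in S\mid(b\circ S)\circ U^{(s-1)}=0\}=K\varepsilon_2+\dots+K\varepsilon_{s-1}.
\]
This proves the claim, and so $H$ is abelian.

\emph{Step 3.} Let $a$ be ordinary and homogeneous, and let $C\supseteq H$ be the centralizer of $\deg a$. By (a), each $\Sigma_{ij}$ either lies in $C$ or is disjoint from it. By (c), if two of $\Sigma_{ij}$, $\Sigma_{jk}$, $\Sigma_{ik}$ lie in $C$, so does the third. By (a) and (b), $\Sigma_{ij}\subseteq C$ for the edges of the connected graph $\Gamma(a)$. Hence all $\Sigma_{ij}$ lie in $C$, and $H$ is central in $\langle\Supp A\rangle$.

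Choose $p_{ij}\in\Sigma_{ij}$. Now (c) shows that $p_{ij}$ commutes with $p_{jk}$, and that $p_{ik}\in Hp_{ij}p_{jk}$. If $i+1<j<s$, then $p_{j,j+1}$ commutes with $p_{ij}$ and $p_{i+1,j}$, hence with $p_{i,i+1}$. So the $p_{i,i+1}$ commute pairwise. Together with $H$ they generate $\langle\Supp A\rangle$.
\end{proof}

\begin{Lemma}\label{simple}
If $s=1$ and $n\ge3$, then $\Supp A$ is commutative.
\end{Lemma}
\begin{proof}
First let $\operatorname{char}K=2$, and take $a\in A_g$, $b\in A_h$. If $gh=hg$, then $L_{a,b}$ is balanced by \eqref{quadratic}. Otherwise $a\circ b=0$, so $L_{a,b}=-L_{b,a}$ has two different degrees and vanishes. The $L_{a,b}$ span a Lie algebra, since $[L_{a,b},L_{c,d}]=L_{\{a,b,c\},d}-L_{c,\{b,a,d\}}$. Lemmas \ref{blocks} and \ref{balanced} give the result.

Now let $\operatorname{char}K\ne2$. We may assume $K=\overline K$. Suppose that $g,h\in\Supp A$ do not commute. Let $Y$ be the sum of the $A_k$ with $kg=gk$, let $Y'$ be the sum of the other components, and put $P=A_g+A_{g^{-1}}$. Then
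\[
P\circ Y'=0,\qquad P\circ A\subseteq Y,\qquad Y\circ Y'\subseteq Y'.
\]
Let $u\in P$, $0\ne b\in A_h$ and $x\in A$. Using $ub=-bu$ we get
\[
0=u\circ(b\circ(u\circ x))=[[u^2,x],b].
\]
In a prime algebra of characteristic not 2, the product of two nonzero derivations is nonzero \cite{Posner}. As $b$ is not a scalar, $u^2\in K$ for all $u\in P$. Moreover every $a\in A_g$ lies in $aAa$, and $Q_a$ has degree $g^2$ by \eqref{formulas}. So $a=aa'a$ for some $a'\in A_{g^{-1}}$.

Suppose $g^2\ne1$, and take $a\ne0$ and $a'$ as above. Then $a^2=a'^2=0$, and the scalar $a\circ a'$ equals 1. Thus $a$ and $a'$ generate a unital copy of $M_2$, with centralizer $C\simeq M_{n/2}$. We have $C+aC\subseteq a\circ A\subseteq Y$. Every element of $Y'$ anticommutes with $a$ and $a'$, so it has the form $zy$ with $z=[a,a']$ and $y\in C$. For $x\in C$ we get $zy\circ ax=a[y,x]\in Y\cap Y'=0$. Hence $Y'=Kz$. But $zC=z\circ C\subseteq Y'$, so $n=2$, a contradiction.

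By symmetry $g^2=h^2=1$. If all elements of $A_g$ had square zero, we would have $aA_ga=0$ for $a\in A_g$, which is impossible. The same holds for $A_h$. So we can choose $a\in A_g$ and $b\in A_h$ with $a^2=b^2=1$. They anticommute and generate a copy of $M_2$. Its centralizer $C=(a\circ A)\cap(b\circ A)\simeq M_{n/2}$ is graded, and its support commutes with $g$ and $h$. Choose $x\in C_k$ and $y\in C_l$ with $[x,y]\ne0$. Then
\[
0\ne ab[x,y]=by\circ ax=-\,ay\circ bx.
\]
Comparing degrees gives $hglk=ghlk$, again a contradiction.
\end{proof}

Lemmas \ref{nonsimple} and \ref{simple} together give the following.
\begin{Thm}\label{support}
If $n\ge3$, then every group grading on $U^{(+)}$ has commutative support.
\end{Thm}

\section{Associative and MT gradings}
In this section $G$ is abelian. Let $D$ be a graded division algebra with support $T$, isomorphic as an ungraded algebra to $M_\ell$ or to $M_\ell\times M_\ell$. Let $V$ be a graded right $D$-module with a flag of graded submodules
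\[
0=V_0\subset V_1\subset\dots\subset V_s=V,\qquad \operatorname{rank}_D(V_i/V_{i-1})=n_i/\ell.
\]
Denote by $\mathcal U(V)$ the stabilizer of the flag in $\End_D(V)$. For $x\in G/T$, let $\kappa_i(x)$ be the number of vectors with degree in $x$ in a homogeneous basis of $V_i/V_{i-1}$. We put $(g\kappa_i)(x)=\kappa_i(g^{-1}x)$ and $\kappa_i^\vee(x)=\kappa_{s+1-i}(x^{-1})$.

\begin{Def}
If $D\simeq M_\ell$, then $\mathcal U(V)\simeq U$. The resulting grading on $U^{(+)}$ is the \emph{associative} grading with parameters $(D,\kappa_1,\dots,\kappa_s)$.
\end{Def}

Now let $\operatorname{char}K\ne2$ and $D\simeq M_\ell\times M_\ell$. Suppose that $\zeta=(1,-1)$ is homogeneous, necessarily of a degree $t$ of order 2. Let $c\mapsto\bar c$ be a degree-preserving involution of $D$ with $\bar\zeta=-\zeta$. Let $B$ be a nondegenerate hermitian form on $V$ such that $V_i^\perp=V_{s-i}$ for all $i$. We require $B$ to be homogeneous of some degree $g_0$, meaning that $B(v,w)\in D_{g_0\deg v\deg w}$ for homogeneous $v,w$. These conditions force $n_i=n_{s+1-i}$.

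\begin{Def}
The adjoint involution of $B$ interchanges the two factors of $\mathcal U(V)\simeq U\times U$. Projection on the first factor identifies its symmetric elements with $U^{(+)}$. The resulting grading is called \emph{MT}.
\end{Def}

Put $r=\lfloor s/2\rfloor$ and $V^\circ=V_{s-r}/V_r$, with the induced form $B^\circ$. Thus $V^\circ=0$ for even $s$. We call $D$ with its involution, $g_0$, $\kappa_1,\dots,\kappa_r$ and $(V^\circ,B^\circ)$ the parameters of the MT grading.

\begin{Lemma}\label{split}
An associative or MT grading is determined up to isomorphism by its parameters, and all parameters of the correct ranks occur. Up to isomorphism, all $U^{(k)}$ are graded subspaces.
\end{Lemma}
\begin{proof}
In the associative case choose a homogeneous basis adapted to the flag. In the MT case choose such a basis $v_1,\dots,v_p$ of the totally isotropic module $V_r$. There are homogeneous $w_1,\dots,w_p$ with $B(v_i,w_j)=\delta_{ij}$. Replacing $w_j$ by $w_j-\frac12\sum_iv_iB(w_i,w_j)$, we get $B(w_i,w_j)=0$. The orthogonal complement of all the $v_i$ and $w_i$ is isometric to $V^\circ$. This describes $V$, the flag and $B$ in terms of the parameters, and constructs them for any given parameters. It also gives a graded splitting $V=\bigoplus_iV^{(i)}$ of the flag with $V^{(i)}\perp V^{(j)}$ for $i+j\ne s+1$. The involution preserves each block diagonal of this splitting.
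\end{proof}

\section{General gradings on $U^{(+)}$}
The next lemma is of a classical kind, compare \cite{JR,BBC}. We need it over local rings.

\begin{Lemma}\label{iso}
Let $\Lambda$ be a local commutative $K$-algebra and let $U'\subseteq M_{n'}$ be another block-triangular algebra. Let $\varphi\colon U\otimes\Lambda\to U'\otimes\Lambda$ be a $\Lambda$-linear Jordan isomorphism. Then $n=n'$, and $\varphi$ extends to a unique automorphism or anti-automorphism of $M_n(\Lambda)$.
\end{Lemma}
\begin{proof}
The $f_p=\varphi(e_{pp})$ are nonzero idempotents with sum 1. For $p\ne q$ we have $f_pf_q=f_p(f_p\circ f_q)-f_pf_qf_p=0$. Their images are nonzero free summands of $\Lambda^{n'}$, so $n\le n'$, and $n=n'$ by symmetry. After a conjugation in $M_n(\Lambda)$ we have $f_p=e_{pp}$.

If $p\ne q$ and $e_{pq}\in U$, then $e_{pq}=\{e_{pp},e_{pq},e_{qq}\}$ gives $\varphi(e_{pq})=\alpha e_{pq}+\beta e_{qp}$. One of $\alpha,\beta$ is a unit, since $\varphi$ remains injective over the residue field. The other is zero, since $e_{pq}^2=0$. The relations $e_{pq}\circ e_{qr}=e_{pr}$, $p<q<r$, show that the same alternative holds for all $p<q$. Transposing if necessary, and conjugating by a diagonal matrix, we obtain $\varphi(e_{pq})=e_{pq}$ for $p<q$. When $e_{qp}\in U$, the relation $e_{pq}e_{qp}e_{pq}=e_{pq}$ then gives $\varphi(e_{qp})=e_{qp}$. This proves existence.

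For uniqueness, note that $U\otimes\Lambda$ is not commutative, its centralizer is $\Lambda$, and the automorphisms of $M_n(\Lambda)$ are inner.
\end{proof}

Let $\mathcal R=M_n\times M_n^\op$, with the exchange involution $*$. We embed $U^{(+)}$ in $\mathcal R$ by $x\mapsto(x,x)$.

\begin{Lemma}\label{extension}
If $G$ is abelian, every $G$-grading on $U^{(+)}$ extends uniquely to a grading on the algebra with involution $(\mathcal R,*)$.
\end{Lemma}
\begin{proof}
Let $\mathbf H$ be the stabilizer of $U$ in the group scheme $\mathbf{Aut}(\mathcal R,*)$. Its points over a local algebra $\Lambda$ are the automorphisms and anti-automorphisms of $M_n(\Lambda)$ that preserve $U\otimes\Lambda$. By Lemma~\ref{iso}, restriction $\mathbf H\to\mathbf{Aut}(U^{(+)})$ is bijective on points over all local algebras. Both schemes are of finite type, so it is an isomorphism. Finally, $G$-gradings are the same as homomorphisms from $\operatorname{Spec}KG$ to the automorphism group scheme \cite[Section 1.4]{EK}.
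\end{proof}

\begin{Thm}\label{classification}
Let $n\ge3$, or let $n=2$ and $G$ be abelian. Every $G$-grading on $U^{(+)}$ is isomorphic to an associative or an MT grading by an abelian subgroup of $G$, and not to both. For abelian $G$ the following hold.
\begin{enumerate}
\item Two associative gradings are isomorphic if and only if, for some $g\in G$, either $D'\simeq D$ and $\kappa_i'=g\kappa_i$ for all $i$, or $D'\simeq D^\op$ and $\kappa_i'=g\kappa_i^\vee$ for all $i$. Here $\simeq$ denotes graded isomorphism.
\item Two MT gradings are isomorphic if and only if there exist $g\in G$, a graded isomorphism $\psi_0\colon D\to D'$, a nonzero homogeneous $\delta=\bar\delta\in D'$, and a $\psi_0$-semilinear bijection $\psi\colon V^\circ\to V'^\circ$ of degree $g$, such that
\begin{gather*}
\overline{\psi_0(c)}=\delta\psi_0(\bar c)\delta^{-1},\qquad g^2g_0'=g_0\deg\delta,\qquad \kappa_i'=g\kappa_i\ \ (i\le r),\\
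B'^\circ(\psi v,\psi w)=\delta\,\psi_0(B^\circ(v,w))
\end{gather*}
for all $c\in D$ and $v,w\in V^\circ$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Theorem~\ref{support} we may assume $G$ abelian. Extend the grading to $\mathcal R$. The centre $K\times K$ of $\mathcal R$ is graded.

If the centre has degree 1, then $U$ is a graded subalgebra of the graded associative algebra $M_n$. By (F1), $M_n=\End_D(V)$ with $D\simeq M_\ell$. The flag $V_i=J^{s-i}V$ is graded by Lemma~\ref{radical}. Its stabilizer is $U$, because $V$ is a sum of copies of the natural $M_n$-module. So the grading is associative.

Otherwise the centre contains a nonzero element $\zeta$ of degree $t\ne1$. Its square is nonzero and has degree $t^2\ne t$, so it is a scalar. Thus $\operatorname{char}K\ne2$, and we may take $\zeta=(1,-1)$. Neither factor of $\mathcal R$ is graded, so $\mathcal R$ is graded-simple, and $\mathcal R=\End_D(V)$ with $D\simeq M_\ell\times M_\ell$. By (F3), $*$ is given by a form $B$. Multiplying it by $\zeta$ if necessary, we take $B$ hermitian.

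The radical $\mathcal J=J\oplus\zeta J$ of $U\oplus\zeta U=U\times U^\op$ is graded. As before, $U\times U^\op$ is the stabilizer of the graded flag $V_i=\mathcal J^{s-i}V$. Since $\mathcal J^*=\mathcal J$, we have
\[
V_i^\perp=\{v\in V\mid\mathcal J^{s-i}v=0\}=V_{s-i}.
\]
So the grading is MT.

By Lemma~\ref{iso}, a graded Jordan isomorphism extends to an isomorphism of the algebras $(\mathcal R,*)$. This extension is graded by the uniqueness in Lemma~\ref{extension}. In particular the grading of the centre separates the two families.

In the associative case we obtain a graded isomorphism or anti-isomorphism $\End_D(V)\to\End_{D'}(V')$ carrying $\mathcal U(V)$ onto $\mathcal U(V')$. The opposite algebra of $\mathcal U(V)$ is the stabilizer of the dual flag, with parameters $D^\op$ and $\kappa_i^\vee$. So it suffices to consider isomorphisms. The semilinear map given by (F2) preserves the flags, as they are defined by the radicals. This gives the condition in 1. The converse is clear.

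In the MT case, (F2) and (F3) give a flag-preserving semilinear map $\psi$, of some degree $g$, with $B'(\psi v,\psi w)=\delta\psi_0(B(v,w))$. Both forms are hermitian, so $\bar\delta=\delta$, and the conditions in 2 follow. Conversely, transporting the structure by $\psi_0$, shifting the degrees in $V$ by $g$, and multiplying $B$ by $\delta$ do not change the graded algebra. Under the conditions in 2 these operations make the parameters agree, and Lemma~\ref{split} applies.
\end{proof}

When $\gcd(n_1,\dots,n_s)=1$ we have $\ell=1$, so $D=K$ or $D=K\oplus K\zeta$. If all $n_i=1$, we recover the elementary and MT gradings of \cite{KY}.

\section{On the graded identities}
Let $A$ and $A'$ be $G$-gradings on $U^{(+)}$ and $U'^{(+)}$. Objects attached to $A'$ carry a prime. Until Theorem~\ref{identities} we assume $G$ abelian. By Theorem~\ref{classification} and Lemma~\ref{split} we may also assume that all $U^{(k)}$ and $U'^{(k)}$ are graded.

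\begin{Lemma}\label{truncation}
Let $\alpha\colon S\to S'$ be a graded Jordan isomorphism. Let $\beta\colon N\to N'$ be a graded linear bijection with $\beta(a\circ x)=\alpha(a)\circ\beta(x)$ for $a\in S$, $x\in N$. Then $A\simeq A'$.
\end{Lemma}
\begin{proof}
The map $\alpha$ sends the minimal central idempotents $\varepsilon_i$ to the $\varepsilon_j'$, so $s=s'$. We may assume $s\ge2$. For $i\ne j$ we have $L_{\varepsilon_i}L_{\varepsilon_j}N\ne0$ exactly when $|i-j|=1$. Hence $\alpha$ preserves or reverses the order of the blocks. Reflecting $U'$ in the secondary diagonal if necessary, we assume $\alpha(\varepsilon_i)=\varepsilon_i'$.

Then $\beta(U_{i,i+1})=U'_{i,i+1}$, and $\beta(axb)=\alpha(a)\beta(x)\alpha(b)$ for $a\in U_{ii}$, $x\in U_{i,i+1}$, $b\in U_{i+1,i+1}$. The left and right actions here are faithful. So $\alpha$ is an associative isomorphism, and $\beta$ is an isomorphism of bimodules. Since $U$ is the tensor algebra of $N$ over $S$, the two maps extend to an isomorphism $U\to U'$. It is graded because $S\oplus N$ generates $U$ under $\circ$.
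\end{proof}

Let $F$ be the free unital special Jordan algebra on a finite set of graded variables, large enough that $A$ and $A'$ both admit surjective evaluations. Let $\mathcal M$ be the free unital associative algebra on symbols $L_u$, $Q_u$ ($u\in F$) and $\pi_g$ ($g\in G$). It acts on $F$, with $\pi_g$ acting as the projection onto the component of degree $g$. An evaluation $\phi\colon F\to A$ makes $A$ an $\mathcal M$-module, in such a way that $\phi$ is a module homomorphism. The $J^k$ are submodules, so we obtain a representation $\rho_\phi$ of $\mathcal M$ on
\[
X=U/J\oplus J/J^2=S\oplus N.
\]
Let $E\subseteq\End(X)$ be generated by the $L_a$, $Q_a$ ($a\in S$) and the $\pi_g$. Then $\rho_\phi(\mathcal M)\subseteq E$, with equality for surjective $\phi$. Put
\[
d=\dim S,\qquad\nu=\dim E.
\]

\begin{Lemma}\label{E}
There is a decomposition $X=W_1\oplus\dots\oplus W_p$, each $W_k$ being a sum of blocks $U_{ij}$, such that $E=\prod_k\End_K(W_k)$.
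\end{Lemma}
\begin{proof}
The $L_a$ and $Q_a$ generate a graded algebra $E_0$, which contains $L_{a,b}=L_aL_b-Q_{a+b}+Q_a+Q_b$. By Lemma~\ref{blocks}, the blocks in $X$ are absolutely simple $E_0$-modules. They are pairwise non-isomorphic, since the $Q_{\varepsilon_i}$ distinguish the diagonal ones. By Lemma~\ref{maschke}, $X$ is a direct sum of graded-simple $E_0$-modules $W_k$. These are non-isomorphic simple $E$-modules. Each $\End_E(W_k)$ is a division algebra inside $\End_{E_0}(W_k)=K\times\dots\times K$, so it equals $K$. The density theorem finishes the proof.
\end{proof}

A \emph{pattern} is an expression built as follows. Take a multilinear $\circ$-monomial in some element symbols. Apply to each element symbol a word in operator symbols, using no operator symbol twice. Then alternate over some disjoint sets of element symbols and some disjoint sets of operator symbols. Substituting elements of $F$ and of $\mathcal M$ for the symbols gives an element of $F$, which we call an \emph{instance} of the pattern.

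\begin{Lemma}\label{pattern}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Suppose a pattern has $s-1$ alternating sets of $d+1$ element symbols. Then the value of an instance under an evaluation $\phi$ in $A$ depends on the substituted operators only through their images under $\rho_\phi$.
\item For every $q\ge1$ there is such a pattern $\Phi_q$ which has, in addition, $q$ alternating sets of $d$ element symbols and $q$ alternating sets of $\nu$ operator symbols, and such that each surjective evaluation in $A$ is nonzero on some instance of $\Phi_q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The value is multilinear in the values of the element symbols, so we may take these to be matrix units. It vanishes unless each of the $s-1$ sets receives a matrix unit from $J$. All operators preserve the powers of $J$, and $J^s=0$. So we need only consider the case where $s-1$ of the matrix units lie in $N$ and the rest lie in $S$. In that case an operator mapping $U$ into $J$ and $J$ into $J^2$ makes every term vanish.

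(ii) By (i) and surjectivity, it suffices to obtain a nonzero value using elements of $X$ and operators from $E$. Choose matrix units $x_j\in U_{j,j+1}$ and diagonal matrix units $y_i\in U_{ii}$ with $x_j=y_jx_jy_{j+1}$. The left normed product $x_1\circ\dots\circ x_{s-1}$ is nonzero. It does not change when $x_j$ is replaced by $x_j\circ y_j$ or by $x_j\circ y_{j+1}$. For $s=1$ we use instead the single factor $e_{12}$, and $y_1=e_{11}$. Thus there are nonzero monomials with any prescribed number of additional factors $y_i$, for each $i$.

Let $\mathcal B$ be the basis of matrix units of $S$. Substitute $\mathcal B\cup\{x_j\}$ for the $j$-th set of size $d+1$, and $\mathcal B$ for each set of size $d$. For each occurrence of an element $b\in\mathcal B\cap U_{ii}$ use one factor $y_i$, written as $\eta b$. Here $\eta\in E$ sends $b$ to $y_i$ and kills all other matrix units of $X$. Write the factor $x_j$ as $\eta x_j$, with $\eta$ the projection onto $U_{j,j+1}$. These operators exist by Lemma~\ref{E}. Now every nontrivial permutation within the sets of element symbols gives zero.

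Next choose a basis of $E=\prod_k\End(W_k)$ consisting of matrix units. Each $W_k$ contains one of the factors $y$ of our monomial. For each basis element $\theta\in\End(W_k)$ choose $\eta',\eta''\in\End(W_k)$ such that $\eta'\theta\eta''y=y$, while $\eta'\theta'\eta''=0$ for all other basis elements $\theta'$. Apply $\eta'\theta\eta''$ to that factor. Do this for all $\theta$, let their positions form one alternating set, and repeat until there are $q$ sets. The operators $\eta$, $\eta'$, $\eta''$ are not alternated. Only the identity permutations contribute, so the value is that of the original monomial.
\end{proof}

Fix bases of $E$ and $E'$. For $\mathbf m=(m_1,\dots,m_\nu)\in\mathcal M^\nu$ and an evaluation $\phi$ in $A$, let $[\mathbf m](\phi)$ be the determinant of the coordinates of $\rho_\phi(m_1),\dots,\rho_\phi(m_\nu)$. When $\nu=\nu'$ we use the same notation for evaluations in $A'$.

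\begin{Lemma}\label{brackets}
Suppose $T_G(A)=T_G(A')$. Then $d=d'$, $s=s'$ and $\nu=\nu'$. Moreover, let $P$ be a homogeneous polynomial over $K$ in the symbols $[\mathbf m]$. If $P$ vanishes at all evaluations in $A'$, then it vanishes at all surjective evaluations in $A$.
\end{Lemma}
\begin{proof}
Consider the patterns $\Phi_q$ of $A$. Each has an instance which is not an identity of $A$, hence not an identity of $A'$. If $d>d'$, then in a nonzero substitution of matrix units of $U'$ each set of size $d$ receives an element of $J'$. For $q\ge s'$ all instances would vanish on $A'$. So $d\le d'$, and $d=d'$ by symmetry. The same argument with the $s-1$ sets of size $d+1$ gives $s=s'$. Now Lemma~\ref{pattern}(i) applies to $\Phi_q$ on $A'$ as well. The alternating sets of operators then give $\nu\le\nu'$, and so $\nu=\nu'$.

Let $P=\sum\lambda\,[\mathbf m_1]\cdots[\mathbf m_q]$ with $q\ge1$, and let $\phi$ be a surjective evaluation in $A$. Take an instance of $\Phi_q$ on which $\phi$ is nonzero. Let $\mathbf a$ denote its arguments outside the $q$ alternating sets of operators, and put
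\[
f=\sum\lambda\,\Phi_q(\mathbf m_1,\dots,\mathbf m_q;\mathbf a)\in F.
\]
An alternating $\nu$-linear map on a space of dimension $\nu$ factors through the determinant, and one on a smaller space is zero. By Lemma~\ref{pattern}(i), for each evaluation $\chi$ in $A$ or in $A'$ we therefore have
\[
\chi(f)=P(\chi)\,c(\chi),
\]
where the matrix $c(\chi)$ does not depend on $P$. The choice of $\mathbf a$ gives $c(\phi)\ne0$. If $P$ vanishes at all evaluations in $A'$, then $f\in T_G(A')=T_G(A)$, and so $P(\phi)=0$.
\end{proof}

For a field $\Omega\supseteq K$ we also consider evaluations in $A\otimes\Omega$. We extend them $\Omega$-linearly to $F\otimes\Omega$, and extend the representations $\rho_\phi$ to $\mathcal M\otimes\Omega$.

\begin{Lemma}\label{kernels}
Suppose $d=d'$ and $\nu=\nu'$. Let $\phi$ and $\phi'$ be evaluations in $A\otimes\Omega$ and $A'\otimes\Omega$, with $\phi$ surjective. If $\ker\rho_\phi=\ker\rho_{\phi'}$, then $A\otimes\Omega\simeq A'\otimes\Omega$.
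\end{Lemma}
\begin{proof}
All spaces in this proof are taken over $\Omega$. Since $L$ is linear and $Q$ is quadratic, for every $u\in F\otimes\Omega$ there are elements of $\mathcal M\otimes\Omega$ acting as $L_u$ and $Q_u$ under all evaluations. As $S$ is semisimple, $\phi(u)\in J$ if and only if $\rho_\phi(Q_u)=0$. The same holds for $\phi'$. Thus the induced maps $F\to S$ and $F\to S'$ have the same kernel. Since $d=d'$, they give a graded Jordan isomorphism $\alpha\colon S\to S'$, which is also an isomorphism of $\mathcal M$-modules.

Since $\nu=\nu'$, the representation $\rho_{\phi'}$ maps onto $E'$. By Lemma~\ref{E}, each of $S\oplus N$ and $S'\oplus N'$ is the direct sum of all simple modules of $\mathcal M/\ker\rho_\phi$, each taken once. Cancelling $S\simeq S'$, we get an isomorphism of $\mathcal M$-modules $\beta\colon N\to N'$. It commutes with all $\pi_g$ and $L_u$, so Lemma~\ref{truncation} applies.
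\end{proof}

\begin{Thm}\label{identities}
Let $A$ and $A'$ be $G$-gradings on $U^{(+)}$ and $U'^{(+)}$, where $n\ge3$ or $G$ is abelian.
\begin{enumerate}
\item If $K$ is finite, then $T_G(A)=T_G(A')$ if and only if $A\simeq A'$.
\item If $K$ is infinite, then $T_G(A)=T_G(A')$ if and only if $A\otimes\overline K\simeq A'\otimes\overline K$.
\end{enumerate}
\end{Thm}
\begin{proof}
The conditions are sufficient, since over an infinite field identities are preserved by extension of scalars. Suppose $T_G(A)=T_G(A')$. The two supports coincide, so by Theorem~\ref{support} we may assume $G$ abelian. Then Lemma~\ref{brackets} applies.

Let $K$ be finite, and fix a surjective evaluation $\phi$ in $A$. By Lemma~\ref{kernels}, it suffices to find an evaluation $\phi'$ in $A'$ with $\ker\rho_{\phi'}=\ker\rho_\phi$. Suppose there is none. The codimension of $\ker\rho_\phi$ is $\nu$, and that of each $\ker\rho_{\phi'}$ is at most $\nu$. So for each $\phi'$ there is $m_1\in\ker\rho_{\phi'}$ with $\rho_\phi(m_1)\ne0$. Complete it to a tuple $\mathbf m_{\phi'}$ with $[\mathbf m_{\phi'}](\phi)\ne0$. There are only finitely many $\phi'$. The product $P=\prod_{\phi'}[\mathbf m_{\phi'}]$ vanishes at all of them but not at $\phi$, contrary to Lemma~\ref{brackets}.

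Let $K$ be infinite. The evaluations in $A$ form an affine space, in which the surjective ones are Zariski dense. Let $\mathbb L$ be its function field, and let $\phi$ be the generic evaluation in $A\otimes\mathbb L$, which is surjective. Define $\mathbb L'$ and $\phi'$ in the same way for $A'$. Applying Lemma~\ref{brackets} in both directions, we get
\[
P(\phi)=0\iff P(\phi')=0
\]
for every homogeneous $P$. Choose $\mathbf m_0$ with $[\mathbf m_0](\phi)\ne0$, so that $[\mathbf m_0](\phi')\ne0$ too. The ratios $[\mathbf m]/[\mathbf m_0]$ satisfy the same polynomial relations over $K$ at $\phi$ and at $\phi'$. They therefore generate isomorphic subfields of $\mathbb L$ and $\mathbb L'$. Embed $\mathbb L$ and $\mathbb L'$ in a field $\Omega$ so that corresponding ratios become equal.

By Cramer's rule, for every $m\in\mathcal M$ the coordinates of $\rho_\phi(m)$ in the basis $\rho_\phi(\mathbf m_0)$ equal those of $\rho_{\phi'}(m)$ in the basis $\rho_{\phi'}(\mathbf m_0)$. So $\rho_\phi$ and $\rho_{\phi'}$ have the same kernel in $\mathcal M\otimes\Omega$, and Lemma~\ref{kernels} gives $A\otimes\Omega\simeq A'\otimes\Omega$. The graded isomorphisms from $A$ to $A'$ are the points of an affine $K$-scheme of finite type. It has a point over $\Omega$, hence one over $\overline K$ by the Nullstellensatz.
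\end{proof}

It remains to decide when the passage to $\overline K$ can be omitted.

\begin{Cor}
For $n\ge3$ the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every field and every group, two gradings on $U^{(+)}$ with the same graded identities are isomorphic.
\item We have $\gcd(n_1,\dots,n_s)=1$, and $(n_1,\dots,n_s)$ is not a palindrome of odd length with middle term greater than $1$.
\end{enumerate}
\end{Cor}
\begin{proof}
Assume (b). By Theorem~\ref{identities}, it suffices to show that gradings which are isomorphic over $\overline K$ are isomorphic over $K$. Here $D=K$ or $D=K\oplus K\zeta$, and $D\otimes\overline K$ is still a graded division algebra. So $t$, $g_0$ and the $\kappa_i$ are unchanged by the extension. The conditions of Theorem~\ref{classification} are then independent of the field, except possibly the one on $V^\circ$. If $V^\circ\ne0$, it has rank 1. The isomorphism over $\overline K$ shows that $\Supp V'^\circ=g\Supp V^\circ$, so there are homogeneous generators $v$, $v'$ with $\deg v'=g\deg v$. The elements $B^\circ(v,v)$ and $B'^\circ(v',v')$ are nonzero and symmetric, so they lie in $K^\times$. We take $\psi v=v'$ and $\delta=B'^\circ(v',v')/B^\circ(v,v)$.

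Suppose now $\ell=\gcd(n_1,\dots,n_s)>1$. Take $K=\mathbb C(w)$, $G=\mathbb Z_\ell^2$, and a primitive $\ell$-th root of unity $\omega$. For $\lambda\in K^\times$ let $D_\lambda$ be generated by $\xi$ and $\eta$, of degrees $(1,0)$ and $(0,1)$, with relations
\[
\xi^\ell=\lambda,\qquad\eta^\ell=1,\qquad\xi\eta=\omega\eta\xi.
\]
This is a graded division algebra, isomorphic to $M_\ell$ as an ungraded algebra. Since $w$ is not an $\ell$-th power, $D_w$ is graded isomorphic to neither $D_1$ nor $D_1^\op$. It becomes isomorphic to $D_1$ over $\overline K$. So the associative gradings given by $D_1$ and $D_w$, with the same $\kappa_i$, violate (a).

Finally suppose that $(n_1,\dots,n_s)$ is a palindrome of odd length with middle term greater than 1. Take $K=\mathbb R$, $G=\langle t\rangle$ of order 2, $D=\mathbb R\oplus\mathbb R\zeta$ and $g_0=1$. Consider the two forms $B^\circ$ with matrices $\operatorname{diag}(1,1,\dots,1)$ and $\operatorname{diag}(-1,1,\dots,1)$ in a basis of vectors of degree 1. They are isometric over $\mathbb C$, but only the second has a nonzero homogeneous isotropic vector. The corresponding MT gradings violate (a).
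\end{proof}

\end{document}
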